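# Multipoint Padé approximants to entire functions with arbitrary interpolation points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diagonal multipoint Padé approximant is a rational function of degree at most $n$ determined by interpolation at $2n+1$ points. The strong form of the Baker–Gammel–Wills conjecture for an entire function asks for one sequence of degrees along which these approximants converge locally uniformly, for every bounded choice of the points. It is known for a residual set of entire functions and for certain functions of order zero. We prove it for every entire function of order less than one, and we disprove it for $z(e^z-1)$, which has order one. As an application, we show that for functions of order less than one the problem of best rational approximation in $H^2$ has a single stationary point in infinitely many degrees.

## 1. Introduction

Let $f$ be a transcendental entire function. Write $D_s:=\{|z|\le s\}$, $T_s:=\{|z|=s\}$, $\|g\|_s:=\max_{T_s}|g|$, and $M(s):=\|f\|_s$. Given a multi-set $Z=\{z_0,\dots,z_{2n}\}\subset\mathbb C$, put $\omega_Z(z):=\prod_j(z-z_j)$ and consider polynomials $p,q$ such that

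$$
\deg p\le n,\qquad \deg q\le n,\qquad (qf-p)/\omega_Z\ \text{ is entire}. \tag{1.1}
$$

A non-zero solution always exists, and it has $q\not\equiv0$. The quotient $F_Z:=p/q$ does not depend on the solution and is called the *multipoint Padé approximant* to $f$ associated with $Z$. When all $z_j=0$, it is the classical diagonal Padé approximant.

If the interpolation points remain bounded, then $F_Z\to f$ in capacity. This is the Nuttall–Pommerenke theorem [14, 15] as extended by Wallin [18]. Uniform convergence can be destroyed by *spurious poles*, that is, poles of $F_Z$ that stay in a compact set [17].

Baker, Gammel, and Wills [1] conjectured that, for a function meromorphic in a disc, some subsequence of the classical approximants converges locally uniformly away from the poles of the function. This was disproved by Lubinsky [10] and, for a holomorphic function, by Buslaev [4]. Neither example is entire. For entire functions, Lubinsky [11, 12] studied the following strong form of the conjecture, in which the subsequence must serve all interpolation points at once.

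**Property (S).** *There is an infinite set $\mathbb N_*\subset\mathbb N$ such that, for every $s>0$,*

$$
\sup_{Z\subset D_s,\ |Z|=2n+1}\ \sup_{D_s}|f-F_Z|\to0\quad\text{as}\quad \mathbb N_*\ni n\to\infty .
$$

It is shown in [12] that (S) holds for most entire functions in the sense of category. To our knowledge, the only general growth conditions known to imply (S), or even its classical special case, require the Maclaurin coefficients to decay like $\delta^{j^2}$ for some $\delta<1$; see [9, 12]. This amounts to $\log M(r)=O(\log^2r)$.

In [11], property (S) is related to *exact interpolation*, which means that $qf-p$ never has more zeros in a given disc than the number of parameters can force. Among individual functions of positive order, $e^z$ is well understood. Its approximants converge along the full sequence for real points (Baratchart, Saff, and Wielonsky [2]), for complex points (Wielonsky [19]), and for points of size $O(n^{1-\varepsilon})$ (Claeys and Wielonsky [5]).

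These works leave open whether every entire function has property (S) and, if not, what growth guarantees it. In this paper we answer the first question in the negative and settle the second on the scale of orders. Every entire function of order less than one has property (S), with no regularity assumption on its coefficients, while $z(e^z-1)$ does not.

In Section 2 we introduce the degrees that will form $\mathbb N_*$ and state their two basic properties. The main results are in Section 3. Sections 4–6 contain the proofs.

## 2. Dominant Indices

Expand $f(1/x)$ into a continued fraction with polynomial partial quotients, see [13, Chapter 2], and return to the variable $z=1/x$. The expansion is infinite because $f$ is not rational. Its convergents give integers $0=d_0<d_1<\cdots$ and polynomials $P_k,Q_k$ of degree at most $d_k$, with $Q_k(0)=1$, such that

$$
R_k:=Q_kf-P_k\quad\text{has a zero of exact order } d_k+d_{k+1}\text{ at the origin}. \tag{2.1}
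$$

The fractions $P_k/Q_k$ are the distinct classical diagonal approximants. In particular, $Q_0=1$ and $R_0=f-f(0)$.

For $i<j$ and a circle $T_\rho$ that contains no zeros of $Q_iQ_jR_iR_j$, set

$$
G_{ij}(\rho):=\frac{\min_{T_\rho}|Q_j/Q_i|}{\max_{T_\rho}|R_j/R_i|}.
$$

We call $n=d_k$, $k\ge1$, a *$\rho$-dominant index* if $G_{k-1,k}(\rho)\ge100$. At such an index the error of the classical approximant drops by a factor of at least $100$ everywhere on $T_\rho$.

**Theorem 1.** *There exists $r_0=r_0(f)$ with the following property. If $r\ge r_0$, $N:=\lceil\log M(r)\rceil$, and $r\ge e^{12\sqrt{\log N}}$, then there are*

$$
n\le N\qquad\text{and}\qquad\rho\ge r\,e^{-12\sqrt{\log N}}
$$

*such that $n$ is $\rho$-dominant. Moreover, a fixed $n$ is $\rho$-dominant only for a bounded set of radii $\rho$.*

The next theorem says that at a dominant index the denominator hardly changes when the interpolation points leave the origin.

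**Theorem 2.** *Let $n=d_k$ be $\rho$-dominant. Then $Q_k$ has no zeros in $D_\rho$. If*

$$
|z_0|+\dots+|z_{2n}|\le\rho/2, \tag{2.2}
$$

*then the solutions of (1.1) form a one-dimensional space. It is spanned by a pair $(p_Z,q_Z)$ with*

$$
\|q_Z/Q_k-1\|_{\rho/2}\le1/20. \tag{2.3}
$$

*These pairs can be chosen so that, whenever $Z_1,Z_2$ satisfy (2.2) and $\omega_{Z_1}/\omega_{Z_2}=e^{v}$ on $T_\rho$ with $\|v\|_\rho\le1$,*

$$
\|\log(q_{Z_1}/q_{Z_2})\|_{\rho/2}\le\|v\|_\rho/2. \tag{2.4}
$$

The logarithm in (2.4) is the principal one. We prove Theorem 1 in Section 4 and Theorem 2 in Section 5.

## 3. Convergence of Multipoint Padé Approximants

The following theorem is our main result. Its hypothesis holds whenever the order of $f$, or merely its lower order, is less than one.

**Theorem 3.** *Let $f$ be a transcendental entire function such that*

$$
\liminf_{r\to\infty}\ \frac{\log M(r)}{r}\,e^{12\sqrt{\log r}}=0. \tag{3.1}
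$$

*Then there is an infinite set $\mathbb N_*\subset\mathbb N$, depending only on $f$, such that the following statements hold for every $s>0$.*

1. *For all large $n\in\mathbb N_*$ and all $Z\subset D_s$ with $|Z|=2n+1$, the approximant $F_Z$ has no poles in $D_s$ and interpolates $f$ at $Z$.*
2. *The supremum of $\|f-F_Z\|_s^{1/n}$ over these $Z$ tends to zero as $\mathbb N_*\ni n\to\infty$.*
3. *For all large $n\in\mathbb N_*$, if $p,q$ have degree at most $n-1$ and are not both zero, then $qf-p$ has at most $2n-1$ zeros in $D_s$, counting multiplicities.*

*In particular, $f$ has property (S).*

The third statement is exact interpolation of type $(n-1,n-1)$ in the sense of [11]. At order one, all three conclusions fail in every degree.

**Theorem 4.** *Let $f(z)=z(e^z-1)$, let $\zeta\in\mathbb C$, and let $U$ be an open set containing $0$, $\pi\mathrm i$, and $\zeta$. For every $n\ge1$ there is a set $Z$ of $2n+1$ distinct points of $U$ such that $F_Z$ interpolates $f$ at $Z$ and has a pole at $\zeta$. In particular, $f$ does not have property (S).*

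Thus, all transcendental entire functions of order at most $\lambda$ have property (S) if and only if $\lambda<1$. We do not determine what happens for functions of order one and minimal type that violate (3.1).

The proof of Theorem 3 also allows unbounded interpolation points when the order is less than one. For larger orders it applies to points that cluster at the origin.

**Theorem 5.** *Let $f$ be a transcendental entire function of order $\lambda<\infty$. There is an infinite set $\mathbb N_*$ with the following property for every $\mu\in(0,1/\lambda)$, where $1/0=\infty$. If $n\in\mathbb N_*$ is large and $\sum_{j=0}^{2n}|z_j|\le n^\mu$, then $F_Z$ has no poles in $D_{n^\mu}$. Moreover, $\|f-F_Z\|_{n^\mu}^{1/n}\to0$ along $\mathbb N_*$, uniformly in such $Z$.*

The classical approximants are included as the case $z_j=0$.

Uniformity in $Z$ matters when the interpolation points are not known in advance. As an example, consider minimizing the $L^2(T_1)$-norm of $f-p/q$ over $\deg p\le n$ and $q\in\mathcal Q_n$, where

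$$
\mathcal Q_n:=\{q:\ \deg q\le n,\ q(0)=1,\ q\ne0\text{ on }D_1\}.
$$

It is classical that the minimum is attained and that every local minimizer satisfies (1.1) with

$$
\omega_Z(z)=z\,q^*(z)^2,\qquad q^*(z):=z^n\,\overline{q(1/\bar z)}; \tag{3.2}
$$

see [3] and [16, Section 4]. Call a pair $(p,q)$ with $q\in\mathcal Q_n$ *stationary* if it satisfies (1.1) and (3.2). For $q\in\mathcal Q_n$, let $\Phi(q)$ be the denominator that solves (1.1) for the points (3.2), normalized to equal $1$ at the origin. Iterating $\Phi$ is the analogue for the disc of the IRKA algorithm [8].

**Corollary 6.** *In the setting of Theorem 3, for all large $n\in\mathbb N_*$ there is exactly one stationary pair. Hence the best approximant is unique and there are no other local minimizers. Moreover, $\Phi$ is a well-defined map of $\mathcal Q_n$ into itself, and its iterates converge to the best denominator from every starting point.*

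For the exponential function, uniqueness in all large degrees was proved in [3]. We prove Theorems 3–5 and Corollary 6 in Section 6.

## 4. Existence of Dominant Indices

This section contains the proof of Theorem 1. We show that $G_{0K}$ is very large for a suitable $K$, and that $\log(1+G_{ij})$ is subadditive up to an error that is small on a well-chosen circle. Comparing a long stretch of a recurrence with its pieces is an idea familiar from the avalanche principle of Goldstein and Schlag [7]. Here no lower bound on the individual pieces is assumed.

### 4.1. Oscillation on Circles

For $g$ with no zeros or poles on $T_\rho$, put

$$
\operatorname{osc}_\rho g:=\log\max_{T_\rho}|g|-\log\min_{T_\rho}|g|.
$$

Then $\operatorname{osc}_\rho(g_1g_2^{\pm1})\le\operatorname{osc}_\rho g_1+\operatorname{osc}_\rho g_2$, and monomials have zero oscillation. For $a\neq0$,

$$
\int_0^\infty\operatorname{osc}_\rho(z-a)\frac{d\rho}\rho=2\int_0^1\log\frac{1+t}{1-t}\,\frac{dt}t=\frac{\pi^2}2<5 .
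$$

Hence a polynomial $g\not\equiv0$ with at most $\nu$ non-zero zeros satisfies

$$
\int_0^\infty\operatorname{osc}_\rho g\,\frac{d\rho}\rho\le5\nu. \tag{4.1}
$$

We also need the following estimate for an entire function $g$ with $g(0)=1$ and $\|g\|_r\le e^h$:

$$
\int_0^{r/4}\operatorname{osc}_\rho g\,\frac{d\rho}\rho\le12h. \tag{4.2}
$$

To prove it, let $a_1,\dots,a_\nu$ be the zeros of $g$ in $D_{r/2}$. Jensen's formula gives $\nu\le h/\log2$. Write $g=g_1\prod_j(1-z/a_j)$. Each linear factor has modulus at least $1$ on $T_r$, so $\|g_1\|_r\le e^h$. Since $g_1(0)=1$ and $g_1\ne0$ on $D_{r/2}$, the Borel–Carathéodory inequality yields

$$
|\log g_1(z)|\le\frac{2h|z|}{r/2-|z|}\le\frac{8h|z|}r,\qquad |z|\le r/4.
$$

Thus $g_1$ contributes at most $4h$ to the integral. By (4.1), the product contributes at most $5h/\log2\le8h$.

### 4.2. A Splitting Inequality

For $i<j$, put

$$
\Delta_{ij}:=P_jQ_i-P_iQ_j=Q_jR_i-Q_iR_j. \tag{4.3}
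$$

This is a polynomial of degree at most $d_i+d_j$. By (2.1), it vanishes at the origin to order exactly $d_i+d_{i+1}$. Therefore

$$
\Delta_{ij}\ \text{has at most } d_j-d_{i+1}\text{ non-zero zeros}. \tag{4.4}
$$

In particular, $\Delta_{i,i+1}$ is a monomial. For $i<l<j$, direct expansion gives

$$
\Delta_{ij}V_l=\Delta_{lj}V_i+\Delta_{il}V_j \tag{4.5}
$$

for $V=P$ and $V=Q$, and hence also for $V=R$.

Put $\gamma_{ij}:=\log(1+G_{ij}(\rho))$. We claim that, if none of the functions involved vanishes on $T_\rho$, then

$$
\gamma_{ij}\le\gamma_{il}+\gamma_{lj}+\log4+2\left(\operatorname{osc}_\rho\Delta_{ij}+\operatorname{osc}_\rho\Delta_{il}+\operatorname{osc}_\rho\Delta_{lj}\right). \tag{4.6}
$$

Set $\varphi:=\Delta_{lj}/\Delta_{il}$, $\psi:=\Delta_{il}/\Delta_{ij}$, and $\chi:=\Delta_{lj}/\Delta_{ij}$. Then (4.5) can be written in two ways:

$$
\frac{V_l}{V_i}=\psi\left(\varphi+\frac{V_j}{V_i}\right),\qquad
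\frac{V_l}{V_j}=\chi\left(\frac1\varphi+\frac{V_i}{V_j}\right).
$$

With all extrema taken over $T_\rho$, let

$$
X:=\min|Q_j/Q_i|,\quad Y:=\max|R_j/R_i|,\quad \kappa_-:=\min|\varphi|,\quad\kappa_+:=\max|\varphi|.
$$

Since $G_{lj}=\min|R_l/R_j|\big/\max|Q_l/Q_j|$, the triangle inequality gives

$$
e^{\operatorname{osc}_\rho\psi}G_{il}\ge\frac{X-\kappa_+}{Y+\kappa_+},\qquad
e^{\operatorname{osc}_\rho\chi}G_{lj}\ge\frac{1/Y-1/\kappa_-}{1/X+1/\kappa_-}.
$$

The numbers $B_1:=e^{\operatorname{osc}_\rho\psi}(1+G_{il})$ and $B_2:=e^{\operatorname{osc}_\rho\chi}(1+G_{lj})$ are at least $1$. Adding $1$ to the last two inequalities shows that

$$
B_1\ge\frac{X+Y}{Y+\kappa_+},\qquad B_2\ge\frac{X+Y}{Y}\cdot\frac{\kappa_-}{X+\kappa_-}.
$$

Recall that $(X+Y)/Y=1+G_{ij}$. If $\kappa_+\le Y$, then $B_1\ge(1+G_{ij})/2$. If $\kappa_-\ge X$, then $B_2\ge(1+G_{ij})/2$. In the remaining case,

$$
B_1B_2\ge\frac{X}{2\kappa_+}\,(1+G_{ij})\,\frac{\kappa_-}{2X}.
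$$

Thus $1+G_{ij}\le4e^{\operatorname{osc}_\rho\varphi}B_1B_2$ in every case, which implies (4.6).

### 4.3. A Lower Bound for $G_{0K}$

Let $r$ and $N$ be as in Theorem 1. Since $N\to\infty$ with $r$, we may assume that both are as large as needed. Define $K$ by $d_K\le N<d_{K+1}$, so that $1\le K\le N$.

Write $R_0=c_0z^{d_1}g$ with $c_0\ne0$ and $g(0)=1$. For large $r$ we have $\|g\|_r\le M(r)\le e^N$. Let $1\le\rho\le r/4$. Since $\|g\|_\rho\ge1$,

$$
\min_{T_\rho}|R_0|\ge|c_0|\,e^{-\operatorname{osc}_\rho g}.
$$

By (2.1), $R_K$ is the sum of the terms of degree greater than $d_K+N$ in the Maclaurin series of $Q_Kf$. Cauchy's estimates on $T_r$ and the inequality $\|Q_K\|_r\le(r/\rho)^{d_K}\|Q_K\|_\rho$ give

$$
\|R_K\|_\rho\le e^N\|Q_K\|_r\sum_{j>d_K+N}(\rho/r)^j\le e^N(\rho/r)^N\|Q_K\|_\rho .
$$

Consequently,

$$
\gamma_{0K}\ge N\log(r/\rho)-N+\log|c_0|-\operatorname{osc}_\rho g-\operatorname{osc}_\rho Q_K. \tag{4.7}
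$$

### 4.4. Choice of the Circle

Starting from $(0,K)$, split every pair $(i,j)$ with $j-i\ge2$ into $(i,l)$ and $(l,j)$, where $l=\lfloor(i+j)/2\rfloor$. Let $\mathcal T$ be the set of the $K-1$ pairs that are split.

These pairs occupy at most $1+\log_2N$ generations, and the intervals $[i,j]$ within a generation do not overlap. By (4.4), the polynomials $\Delta_{ij}$ with $(i,j)\in\mathcal T$ have at most $N(1+\log_2N)$ non-zero zeros in total.

Apply (4.6) at each split. A pair occurs at most twice, once as a parent and once as a child, and the terminal pairs have zero oscillation. Together with (4.7), this gives

$$
\sum_{k=1}^K\gamma_{k-1,k}\ge N\log(r/\rho)-N(1+\log4)+\log|c_0|-S(\rho), \tag{4.8}
$$

where

$$
S(\rho):=\operatorname{osc}_\rho g+\operatorname{osc}_\rho Q_K+4\sum_{(i,j)\in\mathcal T}\operatorname{osc}_\rho\Delta_{ij}.
$$

Inequality (4.8) holds for all $\rho\in[1,r/4]$ except the finitely many moduli of zeros of the functions involved. By (4.1) and (4.2),

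$$
\int_0^{r/4}S(\rho)\frac{d\rho}\rho\le12N+5N+20N(1+\log_2N)\le N(37+29\log N).
$$

Put $A:=6\sqrt{\log N}$. The interval $[re^{-2A},re^{-A}]$ lies in $[1,r/4]$ and has logarithmic length $A$. For large $N$, the mean of $S$ over it with respect to $d\rho/\rho$ is therefore less than $5N\sqrt{\log N}$. Choose a non-exceptional $\rho$ in this interval with $S(\rho)\le5N\sqrt{\log N}$. For large $N$, (4.8) gives

$$
\sum_{k=1}^K\gamma_{k-1,k}\ge N\left(\sqrt{\log N}-3\right)\ge K\log101.
$$

Hence $G_{k-1,k}(\rho)\ge100$ for some $k\le K$, and $n=d_k\le N$ is the required index.

Finally, if $n=d_k$ is $\rho$-dominant, then $|f-P_k/Q_k|\le\frac12|f-P_{k-1}/Q_{k-1}|$ on $T_\rho$. It follows that

$$
|f|\le2|P_k/Q_k|+|P_{k-1}/Q_{k-1}|\quad\text{on }T_\rho.
$$

If this held for a fixed $k$ and arbitrarily large $\rho$, then $f$ would be a polynomial by Cauchy's estimates. This completes the proof of Theorem 1. $\square$

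## 5. A Boundary Value Problem on the Circle

We now prove Theorem 2. The argument is a small-norm perturbation of the Riemann–Hilbert problem of Fokas, Its, and Kitaev [6], with two consecutive classical approximants serving as the model solution. We carry it out directly in terms of Fourier projections.

### 5.1. Normalization

After replacing $f(z)$ by $f(\rho z)$, we may assume that $\rho=1$. Put $m:=d_{k-1}<n$ and $(P,Q,R):=(P_k,Q_k,R_k)$. Since $n$ is dominant, there is a non-zero constant multiple $(\widetilde P,\widetilde Q,\widetilde R)$ of $(P_{k-1},Q_{k-1},R_{k-1})$ such that

$$
\|\widetilde Q/Q\|_1\le1/10,\qquad\|R/\widetilde R\|_1\le1/10.
$$

Write $\widetilde R=z^{n+m}H$, where $H$ is entire. By (4.3) and (4.4),

$$
Q\widetilde R-\widetilde QR=cz^{n+m},\qquad c\ne0. \tag{5.1}
$$

Thus $c=QH-z^{-n-m}\widetilde QR$. The second term is entire and is smaller in modulus than the first on $T_1$. By Rouché's theorem, $QH$ has no zeros in $D_1$. Hence

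$$
\alpha:=\frac{z^{n-m}\widetilde Q}{Q},\qquad\beta:=\frac{R}{z^{2n}H}
$$

are holomorphic on $D_1$, and both are bounded there by $1/10$.

### 5.2. Reduction to an Operator Equation

Let $Z$ satisfy (2.2), and put

$$
W(z):=z^{-2n-1}\omega_Z(z)=\prod_j(1-z_j/z).
$$

This function is holomorphic and non-vanishing in $\{|z|>1/2\}\cup\{\infty\}$. On $T_1$ it satisfies $1/2\le|W|\le e^{1/2}<2$.

Let $(p,q)$ solve (1.1), and set $E:=qf-p$. Define $a$ and $b$ by

$$
z^{2n}a=qP-pQ=QE-qR,\qquad z^{n+m}b=q\widetilde P-p\widetilde Q=\widetilde QE-q\widetilde R.
$$

Counting degrees shows that $a$ and $b$ are polynomials in $1/z$. Solving these equations for $q$ and $E$ with the help of (5.1), we obtain

$$
\alpha a-b=\frac{cq}Q,\qquad\frac{a-\beta b}W=\frac{czE}{\omega_ZH}. \tag{5.2}
$$

Both right-hand sides are holomorphic on $D_1$, and the second vanishes at the origin.

Let $\|\cdot\|$ denote the norm of $L^2(T_1)$ with normalized arclength, as well as the corresponding operator norm. Let $\Pi_{<0}$, $\Pi_{\le0}$, $\Pi_{\ge0}$ be the orthogonal projections onto the indicated Fourier modes. The functions $b$ and $a/W$ have only non-positive modes. Therefore (5.2) implies

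$$
b=b(\infty)+\Pi_{<0}(\alpha a),\qquad a=W\,\Pi_{\le0}(\beta b/W).
$$

Put $y:=\alpha a$ and $L_Zu:=\alpha W\,\Pi_{\le0}(\beta u/W)$. Then $\|L_Z\|\le1/25$ and

$$
y=L_Z\big(b(\infty)+\Pi_{<0}y\big),\qquad -\frac{cq}Q=b(\infty)-\Pi_{\ge0}y. \tag{5.3}
$$

### 5.3. Estimates for the Solution

If $b(\infty)=0$, then (5.3) gives $y=0$, hence $q\equiv0$, and then $p\equiv0$. The linear functional $(p,q)\mapsto b(\infty)$ is thus injective on the solution space of (1.1), so this space is one-dimensional.

Take the solution with $b(\infty)=1$ and put $(p_Z,q_Z):=-c\,(p,q)$. By (5.3), $\|y\|\le(1+\|y\|)/25$, that is, $\|y\|\le1/24$. Every $u\in H^2$ satisfies

$$
\|u\|_{1/2}\le\tfrac2{\sqrt3}\|u\|\le\tfrac65\|u\|. \tag{5.4}
$$

Since $q_Z/Q=1-\Pi_{\ge0}y$, this proves (2.3).

Now let $Z_1,Z_2$, and $v$ be as in Theorem 2, and put $\delta:=\max_{T_1}|v|\le1$. Then $L_{Z_1}=e^vL_{Z_2}e^{-v}$, and so

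$$
\|L_{Z_1}-L_{Z_2}\|\le(e^{2\delta}-1)/25\le7\delta/25.
$$

Subtracting the equations (5.3) for the corresponding functions $y_1,y_2$ gives

$$
\|y_1-y_2\|\le\frac{7\delta}{25}\cdot\frac{25}{24}+\frac1{25}\|y_1-y_2\|.
$$

Hence $\|y_1-y_2\|\le\delta/3$, and (5.4) yields $\|(q_{Z_1}-q_{Z_2})/Q\|_{1/2}\le2\delta/5$. The logarithm has Lipschitz constant $20/19$ on $\{|w-1|\le1/20\}$, so (2.4) follows. $\square$

## 6. Proofs of the Main Results

### 6.1. An Error Estimate

Suppose that $n$ is $\rho$-dominant, that $Z\subset D_s$ satisfies (2.2), and that $2s\le t\le\rho/4$. By Theorem 2, $q_Z$ has no zeros in $D_{\rho/2}$. Thus $F_Z$ is holomorphic there and interpolates $f$ at $Z$.

Apply Cauchy's formula on $T_t$ to $(q_Zf-p_Z)/\omega_Z$. The term containing $p_Z$ integrates to zero, as one sees by expanding the contour to infinity. Therefore

$$
(f-F_Z)(z)=\frac1{2\pi\mathrm i}\oint_{T_t}\frac{q_Z(x)}{q_Z(z)}\,\frac{\omega_Z(z)}{\omega_Z(x)}\,\frac{f(x)\,dx}{x-z},\qquad z\in D_s.
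$$

The zeros of $q_Z$ have modulus at least $2t$, so the first quotient is at most $3^n$ in modulus. The second is at most $(4s/t)^{2n+1}$. Hence

$$
\|f-F_Z\|_s\le2\cdot3^n\,M(t)\,(4s/t)^{2n+1}. \tag{6.1}
$$

### 6.2. Proof of Theorem 3

Let $r\to\infty$ along a sequence that realizes (3.1). Eventually $N\le2\log M(r)\le r$, so Theorem 1 applies. It provides $\rho$-dominant indices $n$ with

$$
\frac\rho n\ge\frac{r\,e^{-12\sqrt{\log r}}}{2\log M(r)}\to\infty.
$$

By the last assertion of Theorem 1, these indices tend to infinity. Passing to a subsequence, we obtain an infinite set $\mathbb N_*$ and radii $\rho_n$ such that each $n\in\mathbb N_*$ is $\rho_n$-dominant and $\rho_n/n\to\infty$.

Fix $s>0$ and $t\ge2s$. For large $n\in\mathbb N_*$ we have $(2n+1)s\le\rho_n/2$ and $t\le\rho_n/4$. Thus Section 6.1 applies to every $Z\subset D_s$, which proves the first statement. By (6.1),

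$$
\limsup_{\mathbb N_*\ni n\to\infty}\ \sup_Z\|f-F_Z\|_s^{1/n}\le48s^2/t^2 .
$$

Letting $t\to\infty$ proves the second statement.

For the third, suppose that $qf-p$ has $2n$ zeros in $D_s$, where $p,q$ have degree at most $n-1$ and are not both zero. Adjoin the origin to these zeros to form $Z$. Then $(zp,zq)$ is a non-zero solution of (1.1) whose denominator vanishes at the origin. This contradicts Theorem 2. $\square$

### 6.3. Proof of Theorem 4

We first show that exact interpolation fails in every degree. Put $m:=n-1$ and

$$
B(z):=\sum_{j=0}^m\binom mj(2m-j)!\,z^j .
$$

The classical formula for the Padé approximants to the exponential states that

$$
B(-z)e^z-B(z)=O(z^{2m+1})\quad\text{as } z\to0.
$$

Choose $w\in\{0,\pi\mathrm i\}$ with $e^w=(-1)^m$, and set

$$
q(z):=B(w-z),\qquad p(z):=z\big(e^wB(z-w)-B(w-z)\big).
$$

The terms of degree $m$ inside the parentheses cancel, so both $p$ and $q$ have degree at most $m$. For $f(z)=z(e^z-1)$ we have

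$$
(qf-p)(z)=z\,e^w\big(B(w-z)e^{z-w}-B(z-w)\big),
$$

which is divisible by $z(z-w)^{2m+1}$. Thus $qf-p$ has at least $2n$ zeros in $\{0,w\}$, counting multiplicities.

That such a surplus of zeros produces spurious poles is an observation of Lubinsky [11]. In our case the argument is as follows. The function $E:=(z-\zeta)(qf-p)$ is not identically zero and has at least $2n+1$ zeros in $\{0,w,\zeta\}$. For small $\varepsilon\ne0$, the equation $E=\varepsilon$ therefore has $2n+1$ distinct roots in small punctured neighborhoods of these points. We take the neighborhoods inside $U$ and free of zeros of $(z-\zeta)q$. If $Z$ is the set of these roots, then

$$
F_Z=\frac{(z-\zeta)p+\varepsilon}{(z-\zeta)q}.
$$

This function interpolates $f$ at $Z$ and has a pole at $\zeta$. $\square$

### 6.4. Proof of Theorem 5

Since $\log N=O(\log r)$, Theorem 1 applies for all large $r$. It gives $\rho$-dominant indices $n\to\infty$ with

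$$
\rho\ge r^{1-o(1)},\qquad n\le r^{\lambda+o(1)}.
$$

Let $\mathbb N_*$ be an increasing sequence of these indices, taken along radii $r\to\infty$.

Given $\mu<\mu'<1/\lambda$, put $s:=n^\mu$ and $t:=n^{\mu'}$. For large $n\in\mathbb N_*$ we have $2s\le t\le\rho/4$ and $\log M(t)\le n$. Every $Z$ with $\sum|z_j|\le s$ lies in $D_s$ and satisfies (2.2). Both claims now follow from Section 6.1, because $s/t\to0$. $\square$

### 6.5. Proof of Corollary 6

Let $n=d_k\in\mathbb N_*$ be so large that $\rho:=\rho_n\ge4n+2$. The points (3.2) lie in $D_1$, so they satisfy (2.2).

Let $\mathcal K$ be the set of polynomials of degree at most $n$ that have the form $Q_ke^\phi$ on $D_{\rho/2}$, where $\phi$ is holomorphic, $\phi(0)=0$, and $\|\phi\|_{\rho/2}\le1/2$. It is a complete metric space with distance $\|\phi_1-\phi_2\|_{\rho/2}$. By Theorem 2, $\Phi$ is well defined and

$$
\Phi(\mathcal Q_n)\subset\mathcal K\subset\mathcal Q_n.
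$$

Take $q_1,q_2\in\mathcal K$ at distance $d\le1$. On $T_\rho$, the quotient of the corresponding polynomials (3.2) equals $e^v$, where

$$
v(z)=2\,\overline{(\phi_1-\phi_2)(1/\bar z)}.
$$

By the Schwarz lemma, $\|v\|_\rho\le4d/\rho^2\le d/9$. Normalization at the origin at most doubles the bound (2.4). Hence $\Phi(q_1)$ and $\Phi(q_2)$ are at distance at most $d/9$.

Thus $\Phi$ is a contraction of $\mathcal K$. It has a unique fixed point in $\mathcal Q_n$, and this point attracts every orbit. By Theorem 2, the stationary pairs correspond bijectively to the fixed points of $\Phi$. Since a minimizer exists and every local minimizer is stationary, the corollary follows. $\square$

## References

1. G.A. Baker, J.L. Gammel, and J.G. Wills. An investigation of the applicability of the Padé approximant method. *J. Math. Anal. Appl.*, 2:405–418, 1961.
2. L. Baratchart, E.B. Saff, and F. Wielonsky. Rational interpolation of the exponential function. *Canad. J. Math.*, 47(6):1121–1147, 1995.
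3. L. Baratchart, E.B. Saff, and F. Wielonsky. A criterion for uniqueness of a critical point in $H^2$ rational approximation. *J. Anal. Math.*, 70:225–266, 1996.
4. V.I. Buslaev. On the Baker–Gammel–Wills conjecture in the theory of Padé approximants. *Sb. Math.*, 193(6):811–823, 2002.
5. T. Claeys and F. Wielonsky. On sequences of rational interpolants of the exponential function with unbounded interpolation points. *J. Approx. Theory*, 171:1–32, 2013.
6. A.S. Fokas, A.R. Its, and A.V. Kitaev. The isomonodromy approach to matrix models in 2D quantum gravity. *Comm. Math. Phys.*, 147(2):395–430, 1992.
7. M. Goldstein and W. Schlag. Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions. *Ann. of Math.*, 154:155–203, 2001.
8. S. Gugercin, A.C. Antoulas, and C. Beattie. $\mathcal H_2$ model reduction for large-scale linear dynamical systems. *SIAM J. Matrix Anal. Appl.*, 30(2):609–638, 2008.
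9. D.S. Lubinsky. Padé tables of a class of entire functions. *Proc. Amer. Math. Soc.*, 94:399–405, 1985.
10. D.S. Lubinsky. Rogers–Ramanujan and the Baker–Gammel–Wills (Padé) conjecture. *Ann. of Math.*, 157:847–889, 2003.
11. D.S. Lubinsky. Exact interpolation, spurious poles, and uniform convergence of multipoint Padé approximants. *Sb. Math.*, 209(3):432–448, 2018.
12. D.S. Lubinsky. On uniform convergence of diagonal multipoint Padé approximants for entire functions. *Constr. Approx.*, 49:149–174, 2019.
13. E.M. Nikishin and V.N. Sorokin. *Rational Approximations and Orthogonality*. Amer. Math. Soc., Providence, RI, 1991.
14. J. Nuttall. The convergence of Padé approximants of meromorphic functions. *J. Math. Anal. Appl.*, 31:147–153, 1970.
15. Ch. Pommerenke. Padé approximants and convergence in capacity. *J. Math. Anal. Appl.*, 41:775–780, 1973.
16. L.N. Trefethen. The factor of 2 in rational approximation. arXiv:2612.10706, 2026.
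17. H. Wallin. The convergence of Padé approximants and the size of the power series coefficients. *Applicable Anal.*, 4:235–251, 1974.
18. H. Wallin. Potential theory and approximation of analytic functions by rational interpolation. In *Complex Analysis, Joensuu 1978*, Lecture Notes in Math. 747, pages 434–450. Springer, 1979.
19. F. Wielonsky. Riemann–Hilbert analysis and uniform convergence of rational interpolants to the exponential function. *J. Approx. Theory*, 131:100–148, 2004.
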